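\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sites}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\LD}{\mathrm{LD}}

\begin{document}

\title{Mutation frequencies in a growing cell population:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cells divide, die, and mutate, and they are counted when the population first has size $n$. Cheek and Antal showed that, for mutation rates of order $1/n$, the numbers of mutants converge to independent generalised Luria-Delbr\"uck variables. We give a short proof, which keeps cell death, selection, back mutation, and site-specific mutation rates. Fatou's lemma bounds the probability of each outcome from below. The bounds sum to one, so they are the limits, and no error term has to be estimated. A separate short argument recovers Cheek and Antal's results on mutations carried by a positive fraction of cells, under a weaker assumption on the mutation rate.
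\end{abstract}

\section{Introduction}

How many cells in a tumour or a bacterial colony carry a given mutation? The question goes back to Luria and Delbr\"uck \cite{ld}, and Lea and Coulson \cite{lc} found the distribution which answers it. A Poisson number of mutant clones arise, and each grows for an exponentially distributed time.

Cheek and Antal \cite{ca20} established this picture for a DNA sequence. Their population starts from a single cell and is observed at a fixed size. Cells may die, any site may mutate repeatedly, and mutants may outgrow the original type. Their main theorem says that the mutant counts are asymptotically independent, with generalised Luria-Delbr\"uck distributions.

Short arguments exist for narrower models. Hamon and Ycart \cite{hy} treat two types without death, at a fixed time and from a large initial population. Keller and Antal \cite{ka} and Houchmandzadeh \cite{ho} let the unmutated cells grow deterministically. The two-type process at a fixed size is treated heuristically in \cite{kl} and rigorously in \cite{ca18}, and Brouard \cite{br} studies larger sizes at which mutants are abundant. For the full theorem, the only proof known to us is that of \cite{ca20}. It establishes tightness on a Skorokhod space, couples the processes over $n$, rules out divisions with two mutant daughters, compares two hitting times, and finally exchanges one conditioning event for another.

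Our proof needs none of these steps. We write down the probability density of a trajectory in which the mutants follow a prescribed history. It is bounded below in terms of one birth-death process, which does not depend on $n$. Fatou's lemma turns this into an asymptotic lower bound for each outcome, and the bounds add up to one. There is then no probability left over for back mutations, double mutations, or anything else that we left out.

The limit process, and the idea of measuring time backwards from a hitting time, are taken from \cite{ca18,ca20}. The passage from lower bounds to convergence is Scheff\'e's argument \cite{sc}. What we add is the comparison of densities which links the two. No result of \cite{ca18,ca20} is assumed.

Sections \ref{sec:model} and \ref{sec:prelim} set out the model and some textbook facts, and Section \ref{sec:results} states the results. Section \ref{sec:finite} proves the main theorem. Section \ref{sec:fractions}, which can be read independently, deals with mutations at positive fractions.

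\section{Model}\label{sec:model}

The model is that of \cite{ca20}. Let $\Sites$ be a finite set of sites and $\G=\{A,C,G,T\}^\Sites$ the set of genomes.
\begin{enumerate}
\item Growth: Independently of other cells, a cell with genome $v$ divides in two at rate $\alpha_v\geq0$ and dies at rate $\beta_v\geq0$. Initially there is one cell, with genome $u$. Write $\alpha=\alpha_u$ and $\beta=\beta_u$, and assume that $\lambda=\alpha-\beta>0$.
\item Mutation: The two daughters of a cell with genome $v$ receive independent genomes, each equal to $w$ with probability
\[
m_n(v,w)=\prod_{i\in\Sites}\mu_i^{v_i,w_i}.
\]
Each $(\mu_i^{\chi,\psi})_{\chi,\psi}$ is a stochastic matrix, which depends on a parameter $n$.
\end{enumerate}
The \emph{basic model} is the case where $\alpha_v=1$, $\beta_v=0$, and $\mu_i^{\chi,\psi}=\mu/3$ for $\chi\neq\psi$.

Let $X_v(t)$ count the cells with genome $v$ at time $t$, and let $X(t)=(X_v(t))_{v\neq u}$ be the vector of mutant counts. Write $|\cdot|$ for the sum of a vector's entries and $e_v$ for the unit vectors. The observation time is
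\[
\sigma_n=\inf\{t\geq0:X_u(t)+|X(t)|=n\}\in[0,\infty].
\]
On $\{\sigma_n<\infty\}$, the number of cells mutated at site $i$ is
\[
B_i^n=\sum_{v:v_i\neq u_i}X_v(\sigma_n).
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Luria-Delbr\"uck distribution}
Take a Poisson($\kappa$) number of independent birth-death processes with birth rate $a$ and death rate $b$, each started from one cell. Run each for an independent exponential time of rate $\lambda$. The law of the total number of cells is the \emph{generalised Luria-Delbr\"uck distribution} $\LD(\lambda,a,b,\kappa)$. The classical distribution with parameter $\kappa$ is $\LD(1,1,0,\kappa)$. Summing independent variables with the same $\lambda,a,b$ sums their parameters $\kappa$.

\subsection{Two standard facts}
Let $Z$ be a birth-death process with rates $\alpha,\beta$ and $Z(0)=1$. It dies out with probability $\beta/\alpha$. Almost surely on the event of survival,
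\begin{equation}\label{growth}
e^{-\lambda t}Z(t)\to W\in(0,\infty)\qquad\text{as }t\to\infty;
\end{equation}
see \cite[Chapter III]{an}.

Next, consider a Markov jump process on a countable set, whose rates may depend on time. Describe a trajectory by the states it visits and its jump times, and use counting measure for the former and Lebesgue measure for the latter. By the construction from holding times, a trajectory with finitely many jumps has density
\begin{equation}\label{density}
\Big(\prod_{\text{jumps}}\text{rate of that jump}\Big)\exp\Big(-\int\text{total jump rate}\Big).
\end{equation}
The trajectory, and with it the integral, may end either at a fixed time or at its last listed jump.

\subsection{Parameter regime}
We take
\begin{equation}\label{regime}
n\to\infty,\qquad n\mu_i^{\chi,\psi}\to\theta_i^{\chi,\psi}\in[0,\infty)\quad\text{for all $i$ and }\chi\neq\psi.
\end{equation}
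Let $\G_i$ be the set of genomes which differ from $u$ at site $i$ and nowhere else. Put $\theta_v=\theta_i^{u_i,v_i}$ for $v\in\G_i$, and $\theta_v=0$ if $v$ differs from $u$ at two or more sites. Put also $p_n=m_n(u,u)$ and $\Theta=\sum_{v\neq u}\theta_v$. Then (\ref{regime}) gives, for $v\neq u$,
\begin{equation}\label{rates}
m_n(v,v)\to1,\qquad nm_n(u,v)\to\theta_v,\qquad n(1-p_n)\to\Theta.
\end{equation}

\section{Main results}\label{sec:results}

The main theorem is \cite[Theorem 6.1]{ca20}. (We follow the numbering of the arXiv version.)

\begin{theorem}\label{main}
Under (\ref{regime}), the law of $X(\sigma_n)$ given $\sigma_n<\infty$ converges to that of a vector $(\xi_v)_{v\neq u}$ of independent variables with
\[
\xi_v\sim\LD\left(\lambda,\alpha_v,\beta_v,2\alpha\theta_v/\lambda\right).
\]
In particular $\xi_v=0$ if $v$ has two or more mutated sites.
\end{theorem}

Summing over genomes gives \cite[Theorems 4.1 and 5.1]{ca20} at once.

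\begin{cor}\label{sites}
Under (\ref{regime}) and given $\sigma_n<\infty$, the vector $(B_i^n)_{i\in\Sites}$ converges in distribution to $(\sum_{v\in\G_i}\xi_v)_{i\in\Sites}$. In the basic model with $n\mu\to\theta$, the entries of the limit are i.i.d.\ $\LD(1,1,0,2\theta)$.
\end{cor}

Now let the genome lengthen. Suppose that $\alpha_v$ and $\beta_v$ depend on $v$ only through a fixed finite set of selective sites. Suppose that the other, neutral, sites fall into finitely many classes $\Sites(j)$, on each of which the mutation rates and the initial nucleotide are constant. Let $\theta(j)=\sum_{\psi\neq u_i}\theta_i^{u_i,\psi}$ for $i\in\Sites(j)$. The next result is \cite[Theorems 4.3 and 5.2]{ca20}.

\begin{cor}\label{lln}
Assume (\ref{regime}) for the selective sites and for each class, and let $|\Sites|\to\infty$ with $|\Sites(j)|/|\Sites|\to q_j$. Given $\sigma_n<\infty$,
\[
\frac1{|\Sites|}\sum_{i\in\Sites}\delta_{B_i^n}\to\sum_jq_j\,\LD\left(\lambda,\alpha,\beta,2\alpha\theta(j)/\lambda\right)
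\]
in probability, in the topology of weak convergence.
\end{cor}

The last result concerns the basic model. Label cells by finite binary words: $\emptyset$ is the initial cell, and $c$ has daughters $c0$ and $c1$. Let the $U_{c0}$ be independent and uniform on $[0,1]$, and let $U_{c1}=1-U_{c0}$. Define $P_\emptyset=1$ and $P_{cj}=P_cU_{cj}$ for $j=0,1$.

\begin{theorem}\label{fractions}
In the basic model with $\mu>0$, let $n\to\infty$ and $\mu\log^2n\to0$.
\begin{enumerate}
\item For each site $i$ and $a\in(0,1)$,
\[
\mu^{-1}\PP[B_i^n/n>a]\to2(a^{-1}-1).
\]
\item If also $|\Sites|\mu\to\eta\in[0,\infty)$, then
\[
\sum_{i\in\Sites}\delta_{B_i^n/n}\to\sum_{c\neq\emptyset}M_c\delta_{P_c},
\]
in the sense that the masses of any finitely many closed intervals in $(0,1]$ converge jointly in distribution. The $M_c$ are i.i.d.\ Poisson($\eta$) and independent of the $P_c$.
\end{enumerate}
\end{theorem}

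These are \cite[Theorems 4.4 and 4.6]{ca20}, where the stronger condition $n\mu\to\theta<\infty$ is assumed.

\section{Mutations at finite numbers}\label{sec:finite}

Here is the plan. In Subsection \ref{sub:limit} we write the limit law as an integral over mutant histories. In Subsection \ref{sub:bound} we bound the law of $X(\sigma_n)$ from below by a similar integral. In Subsection \ref{sub:conv} we see that the integrands converge, and that this is enough.

\subsection{Mutant histories}\label{sub:limit}

For each $v\neq u$, let founder cells arrive on the time axis $(-\infty,0]$ as a Poisson process of intensity $2\alpha\theta_ve^{\lambda s}$. Each founder starts a birth-death process with rates $\alpha_v,\beta_v$, and everything is independent. Let $X^*(s)$ be the resulting vector of cell counts. The number of type $v$ founders is Poisson($2\alpha\theta_v/\lambda$), and their unordered ages at time $0$ are independent exponentials of rate $\lambda$. So $X^*(0)$ has the law of $(\xi_v)_{v\neq u}$.

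The process $X^*$ is Markov and makes finitely many jumps, with rates
\[
r(s;y,y+e_v)=2\alpha\theta_ve^{\lambda s}+\alpha_vy_v,\qquad r(s;y,y-e_v)=\beta_vy_v.
\]
Its total jump rate is $2\alpha\Theta e^{\lambda s}+q(y)$, where $q(y)=\sum_{v\neq u}(\alpha_v+\beta_v)y_v$.

A \emph{history} is a right-continuous step function $h:(-\infty,0]\to\mathbb{N}_0^{\G\setminus\{u\}}$ with values $0=y_0,y_1,\dots,y_k$ and jump times $s_1<\dots<s_k<0$, each jump being of the form $\pm e_v$. The case $k=0$ is allowed. Write $\Hist_x$ for the histories with $h(0)=x$, and $Q(h)=\int_{-\infty}^0q(h(s))\,ds$. By (\ref{density}),
\begin{equation}\label{limitlaw}
\begin{gathered}
\PP[X^*(0)=x]=\int_{\Hist_x}f(h)\,dh,\\
f(h)=e^{-2\alpha\Theta/\lambda}\,e^{-Q(h)}\prod_{j=1}^kr(s_j;y_{j-1},y_j).
\end{gathered}
\end{equation}
Here $dh$ means summation over $k$ and the $y_j$, and integration over the $s_j$.

\subsection{A lower bound}\label{sub:bound}

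Now look at the true process $(X_u,X)$. Every division or death changes the population size, so the total jump rate from the state $(z,y)$ is exactly $(\alpha+\beta)z+q(y)$. The jumps to $(z+1,y)$ and $(z-1,y)$ have rates at least $p_n^2\alpha z$ and $\beta z$. The jumps to $(z,y\pm e_v)$ have rates at least
\begin{align*}
r_n(z;y,y+e_v)&=2\alpha p_nm_n(u,v)z+\alpha_vm_n(v,v)^2y_v,\\
r_n(z;y,y-e_v)&=\beta_vy_v.
\end{align*}
The two terms in the first line count the divisions $u\to\{u,v\}$ and $v\to\{v,v\}$.

Fix $x$ and let $n\geq|x|+2$. Let $\tau$ be the time at which the process $Z$ of (\ref{growth}) first hits $n-|x|$, and let $D$ be its number of upward steps in $[0,\tau]$. Say that $h\in\Hist_x$ \emph{fits} if $\tau<\infty$, all its jump times exceed $-\tau$, and
\begin{equation}\label{fit}
Z(t)+|h(t-\tau)|<n\qquad\text{for }0\leq t<\tau.
\end{equation}
Define
\[
F_n(h)=p_n^{2D}\,e^{-Q(h)}\prod_{j=1}^kr_n\big(Z(\tau+s_j);y_{j-1},y_j\big)
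\]
if $h$ fits, and $F_n(h)=0$ otherwise.

\begin{lemma}\label{lower}
\[
\PP[\sigma_n<\infty,\,X(\sigma_n)=x]\geq\int_{\Hist_x}\EE[F_n(h)]\,dh.
\]
\end{lemma}

\begin{proof}
Take a trajectory $\zeta$ of $Z$ up to time $\tau$ and a history $h$ which fits it. Put them side by side:
\[
\gamma(t)=\big(\zeta(t),h(t-\tau)\big),\qquad0\leq t\leq\tau.
\]
We may ignore the null set of pairs for which the two coordinates jump simultaneously. By (\ref{fit}), $\gamma$ starts at $(1,0)$ and first has $n$ cells at its last jump, when its mutant vector is $x$.

Compare the density (\ref{density}) of $\gamma$ under $(X_u,X)$ with that of $\zeta$ under $Z$. Each upward step of $\zeta$ has its rate multiplied by at least $p_n^2$, and each downward step by at least $1$. The $j$th jump of $h$ brings a further factor of at least $r_n(\zeta(\tau+s_j);y_{j-1},y_j)$. The exponential term is multiplied by exactly $e^{-Q(h)}$. So the density of $\gamma$ is at least $F_n(h)$ times the density of $\zeta$.

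Distinct pairs $(\zeta,h)$ give distinct $\gamma$. For fixed $\zeta$, the change of variables $s_j\mapsto\tau+s_j$ preserves Lebesgue measure. Integrating over $(\zeta,h)$ gives the result.
\end{proof}

The same comparison applies with no mutants at all and a trajectory $\zeta$ which dies out before reaching $n$. Writing $D_\infty$ for the total number of upward steps of $Z$, it gives
\begin{equation}\label{extinct}
\PP[\sigma_n=\infty]\geq\EE\big[p_n^{2D_\infty};\ Z\text{ dies out before reaching }n\big].
\end{equation}
If $Z$ dies out, then $D_\infty$ and $\max Z$ are finite. So the right hand side of (\ref{extinct}) tends to $\beta/\alpha$ by bounded convergence.

\subsection{Convergence of genome counts}\label{sub:conv}

\begin{lemma}\label{pointwise}
Almost surely on the event that $Z$ survives, $F_n(h)\to f(h)$ for every $h\in\Hist_x$.
\end{lemma}

\begin{proof}
On this event $\tau$ is finite and tends to infinity with $n$. By (\ref{growth}), $We^{\lambda\tau}\sim Z(\tau)\sim n$. Hence, by (\ref{growth}) again, for each $s\leq0$
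\begin{equation}\label{back}
Z(\tau+s)\sim ne^{\lambda s}\qquad\text{and}\qquad\max_{t\leq\tau+s}Z(t)\sim ne^{\lambda s}.
\end{equation}
Together with (\ref{rates}), this gives $r_n(Z(\tau+s_j);y_{j-1},y_j)\to r(s_j;y_{j-1},y_j)$.

The jump chain of $Z$ is a simple random walk, stopped at zero, which steps up with probability $\alpha/(\alpha+\beta)$. By the strong law of large numbers it takes asymptotically $n(\alpha+\beta)/\lambda$ steps to reach $n-|x|$, and $D\sim n\alpha/\lambda$. So $p_n^{2D}\to e^{-2\alpha\Theta/\lambda}$ by (\ref{rates}).

It remains to see that $h$ fits for large $n$. This is clear if $k=0$, so let $k\geq1$. Eventually $s_1>-\tau$. For $\tau+s_k\leq t<\tau$ we have $h(t-\tau)=x$ and $Z(t)<n-|x|$, so (\ref{fit}) holds. For $t<\tau+s_k$, the left hand side of (\ref{fit}) is at most $(1+o(1))ne^{\lambda s_k}+k$ by (\ref{back}). This is eventually less than $n$, because $s_k<0$.
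\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Add a point $\dagger$ to the countable set $\mathbb{N}_0^{\G\setminus\{u\}}$, and define probability distributions $\pi_n$ and $\pi$ on the union by
\begin{align*}
\pi_n(x)&=\PP[\sigma_n<\infty,\,X(\sigma_n)=x],&\pi_n(\dagger)&=\PP[\sigma_n=\infty],\\
\pi(x)&=(\lambda/\alpha)\,\PP[X^*(0)=x],&\pi(\dagger)&=\beta/\alpha.
\end{align*}
The process $Z$ survives with probability $\lambda/\alpha$. So Lemmas \ref{lower} and \ref{pointwise}, Fatou's lemma, and (\ref{limitlaw}) give
\[
\liminf_{n\to\infty}\pi_n(x)\geq\frac\lambda\alpha\int_{\Hist_x}f(h)\,dh=\pi(x).
\]
By (\ref{extinct}), $\liminf\pi_n(\dagger)\geq\pi(\dagger)$ too. Both distributions have mass one, and therefore
\[
\sum|\pi_n-\pi|=2\sum(\pi-\pi_n)^+\to0
\]
by dominated convergence. In particular $\PP[\sigma_n<\infty]\to\lambda/\alpha$. Dividing $\pi_n(x)$ by this probability completes the proof.
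\end{proof}

\begin{remark}
Only (\ref{rates}) was used. The theorem thus holds for any finite set of types and any mutation kernels with those limits.
\end{remark}

\subsection{Law of large numbers}

This deduction is the same as in \cite{ca20}.

\begin{proof}[Proof of Corollary \ref{lln}]
Work conditionally on $\sigma_n<\infty$, and let $i\neq i'$ be neutral sites. Deleting all other neutral sites affects neither $\sigma_n$ nor $(B_i^n,B_{i'}^n)$. So Corollary \ref{sites} applies to this pair, whose law depends only on $n$ and the two classes. For each $l\in\mathbb{N}_0$, it follows that $\PP[B_i^n=l]$ tends to the mass of $\LD(\lambda,\alpha,\beta,2\alpha\theta(j)/\lambda)$ at $l$ when $i\in\Sites(j)$. It also follows that the covariance of $1_{\{B_i^n=l\}}$ and $1_{\{B_{i'}^n=l\}}$ tends to zero. Both limits are uniform over sites, since there are finitely many classes. The selective sites form a vanishing proportion of $\Sites$. By Chebyshev's inequality, the empirical mass at each $l$ converges in probability to that of the stated probability measure, which suffices.
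\end{proof}

\section{Mutations at positive fractions}\label{sec:fractions}

We now work in the basic model. Subsection \ref{sub:tree} collects facts about the family tree. In Subsection \ref{sub:largest}, one second moment bound shows that a site's mutation frequency is close to the size of its largest clone. Both parts of Theorem \ref{fractions} are read off from this in Subsection \ref{sub:sfs}.

\subsection{Cell descendant fractions}\label{sub:tree}

Count each cell among its own descendants and ancestors. Let $P_c^n$ be the fraction of the cells alive at time $\sigma_n$ which descend from $c$. For $a\in(0,1)$, put
\[
\A_a=\{c\neq\emptyset:\sup_nP_c^n>a\},\qquad N(a)=|\{c\neq\emptyset:P_c>a\}|.
\]
The first part of the next lemma is known from the theory of binary search trees \cite{ckmr,egw}, and so is the construction which proves it. P\'olya's urn is also the tool used for clone sizes in \cite{ca20}.

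\begin{lemma}\label{tree}
The family tree can be constructed so that $P_c^n\to P_c$ almost surely for every $c$. Moreover
\[
\EE N(a)=2(a^{-1}-1),\qquad\EE|\A_a|<\infty,\qquad\EE\Big[\Big(\sum_{c\neq\emptyset}P_c^n\Big)^2\Big]\leq32\log^2n.
\]
\end{lemma}

\begin{proof}
Given the $U_c$, choose the next cell to divide to be the living cell $c$ with probability $P_c$. These probabilities sum to one. Consider a possible sequence of $n-1$ divisions, after which $c$ has $n_c$ living descendants. Its unconditional probability is
\[
\prod_{c\text{ divided}}\EE\big[U_{c0}^{n_{c0}-1}U_{c1}^{n_{c1}-1}\big]=\prod_{c\text{ divided}}\frac{(n_{c0}-1)!\,(n_{c1}-1)!}{(n_c-1)!}=\frac1{(n-1)!}.
\]
This is the same as when dividing cells are chosen uniformly, as they are in the basic model. Given the $U_c$, once $c$ is born each division falls among its descendants with probability $P_c>0$, whatever the past. So every cell is eventually born, and $P_c^n\to P_c$ by the strong law.

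For each $k\geq2$, two cells are born at time $\sigma_k$. If $c$ is either of them, then $(P_c^n)_{n\geq k}$ is the fraction of red balls in a P\'olya urn started with one red ball among $k$. This is a martingale whose limit is Beta$(1,k-1)$ \cite[Chapter 4]{du}. Hence, using Doob's $L^2$ inequality,
\[
\PP[P_c>a]=(1-a)^{k-1},\qquad\EE\sup_n(P_c^n)^2\leq4\EE P_c^2\leq8/k^2.
\]
Summing the first formula over cells gives $\EE N(a)$. The second gives $\EE|\A_a|\leq\sum_k16/(ak)^2$ by Markov's inequality. By Minkowski's inequality it also gives $\|\sum_{c\neq\emptyset}P_c^n\|_2\leq\sum_{k=2}^n2\sqrt8/k\leq\sqrt{32}\log n$.
\end{proof}

\subsection{The largest clone}\label{sub:largest}

Say that $c\neq\emptyset$ is \emph{marked} at site $i$ if it differs there from its mother. This has probability $\mu$ whatever the mother's nucleotide. So the marks are independent over cells and sites, and independent of the tree. Let $L_i$ be the largest $P_c^n$ over the cells marked at $i$, with $\max\emptyset=0$.

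\begin{lemma}\label{largest}
$\EE[(B_i^n/n-L_i)^2]\leq32\mu^2\log^2n$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sum of the $P_c^n$ over the cells marked at $i$, and let $c^*$ be a marked cell which attains $L_i$. A living cell with no marked ancestor is unmutated, and one whose only marked ancestor is $c^*$ is mutated. All remaining living cells descend from other marked cells, so $|B_i^n/n-L_i|\leq\Sigma-L_i$. Then
\[
(\Sigma-L_i)^2\leq\Sigma^2-L_i\Sigma\leq\Sigma^2-\sum_{c\text{ marked}}(P_c^n)^2=\sum_{\substack{c\neq c'\\\text{both marked}}}P_c^nP_{c'}^n.
\]
Two given cells are both marked with probability $\mu^2$. Apply Lemma \ref{tree}.
\end{proof}

\subsection{The site frequency spectrum}\label{sub:sfs}

\begin{proof}[Proof of Part 1 of Theorem \ref{fractions}]
Let $N_n(a)=|\{c\neq\emptyset:P_c^n>a\}|$. Then $N_n(a)\leq|\A_a|$. Also $N_n(a)\to N(a)$ almost surely, since $\A_a$ is finite and no $P_c$ equals $a$. By dominated convergence,
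\[
\mu^{-1}\PP[L_i>a]=\EE\left[\frac{1-(1-\mu)^{N_n(a)}}\mu\right]\to\EE N(a)=2(a^{-1}-1).
\]
Lemma \ref{largest} gives $\PP[|B_i^n/n-L_i|>\epsilon]=o(\mu)$ for each $\epsilon>0$. So $\PP[B_i^n/n>a]$ lies between $\PP[L_i>a+\epsilon]$ and $\PP[L_i>a-\epsilon]$, up to $o(\mu)$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem \ref{fractions}]
Choose $a>0$ such that the given intervals lie in $(a,1]$. Almost surely $\A_a$ is finite and no $P_c$, $c\neq\emptyset$, is an endpoint of an interval. Given the tree, the probability that some site is marked at two cells of $\A_a$ is at most $|\Sites|\mu^2|\A_a|^2$, which tends to zero. Furthermore
\[
\Delta=\max_{i\in\Sites}|B_i^n/n-L_i|+\max_{c\in\A_a}|P_c^n-P_c|\to0
\]
in probability, by Lemmas \ref{tree} and \ref{largest} and because $|\Sites|\mu^2\log^2n\to0$.

If site $i$ is marked at no cell of $\A_a$, then $B_i^n/n\leq a+\Delta$. If it is marked at exactly one cell $c\in\A_a$, then $\max(L_i,a)=\max(P_c^n,a)$, so $\max(B_i^n/n,a)$ is within $\Delta$ of $\max(P_c,a)$. Write $M_c^n$ for the number of sites at which $c$ is marked. It follows that, with probability tending to one, each of the intervals $I$ satisfies
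\[
|\{i\in\Sites:B_i^n/n\in I\}|=\sum_{c\in\A_a}M_c^n1_{\{P_c\in I\}}.
\]
Given the tree, the $M_c^n$ are independent Binomial$(|\Sites|,\mu)$ variables, so the finitely many in this sum converge jointly to independent Poisson($\eta$) variables. Cells outside $\A_a$ have $P_c\leq a$ and contribute nothing to the limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{an} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{br} V. Brouard. Genetic composition of supercritical branching populations under power law mutation rates. arXiv:2309.12055.

\bibitem{ckmr} B. Chauvin, T. Klein, J.-F. Marckert, and A. Rouault. Martingales and profile of binary search trees. \emph{Electron. J. Probab.} 10, 2005.

\bibitem{ca18} D. Cheek and T. Antal. Mutation frequencies in a birth-death branching process. \emph{Ann. Appl. Probab.} 28:3922--3947, 2018.

\bibitem{ca20} D. Cheek and T. Antal. Genetic composition of an exponentially growing cell population. \emph{Stochastic Process. Appl.} 130:6580--6624, 2020. arXiv:1905.12355.

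\bibitem{du} R. Durrett. \emph{Probability: Theory and Examples}, fifth edition. Cambridge University Press, 2019.

\bibitem{egw} S.~N. Evans, R. Gr\"ubel, and A. Wakolbinger. Trickle-down processes and their boundaries. \emph{Electron. J. Probab.} 17, 2012.

\bibitem{hy} A. Hamon and B. Ycart. Statistics for the Luria-Delbr\"uck distribution. \emph{Electron. J. Stat.} 6, 2012. arXiv:1203.3422.

\bibitem{ho} B. Houchmandzadeh. General formulation of Luria-Delbr\"uck distribution of the number of mutants. \emph{Phys. Rev. E} 92:012719, 2015.

\bibitem{ka} P. Keller and T. Antal. Mutant number distribution in an exponentially growing population. \emph{J. Stat. Mech.} P01011, 2015.

\bibitem{kl} D.~A. Kessler and H. Levine. Scaling solution in the large population limit of the general asymmetric stochastic Luria-Delbr\"uck evolution process. \emph{J. Stat. Phys.} 158:783--805, 2015.

\bibitem{lc} D.~E. Lea and C.~A. Coulson. The distribution of the numbers of mutants in bacterial populations. \emph{J. Genet.} 49:264--285, 1949.

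\bibitem{ld} S.~E. Luria and M. Delbr\"uck. Mutations of bacteria from virus sensitivity to virus resistance. \emph{Genetics} 28:491--511, 1943.

\bibitem{sc} H. Scheff\'e. A useful convergence theorem for probability distributions. \emph{Ann. Math. Statist.} 18:434--438, 1947.

\end{thebibliography}

\end{document}
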